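\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\mypar}[1]{\vspace{0.03in}\noindent{\bf #1.}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Ct}{C_{\mathrm{tot}}}
\newcommand{\lb}{\lambda^\bullet}
\newcommand{\dW}{d_{\mathrm W}}
\DeclareMathOperator{\supp}{supp}

\title{Exact Error Exponents of Consensus+Innovations Distributed Detection over Random Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the error exponents of consensus+innovations detection at every sensor of a network with independent, identically distributed (i.i.d.) random averaging matrices. Apart from special cases, only bounds were known. When the observations have finite exponential moments, we prove a large deviation principle for an arbitrary distribution on stochastic matrices, symmetric or not. The rate function need not be convex. For doubly stochastic matrices with positive diagonal, the error exponent is a minimum over pairs of weight vectors. This gives a necessary and sufficient condition for a sensor to match the centralized detector. For all sensors to match it, the condition is one explicit inequality per cut of the network. Finally, we remove the moment assumption and show that exponential tails can destroy optimality even when no link ever fails.
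\end{abstract}

\noindent\textbf{Keywords:} Consensus+innovations, distributed detection, random network, error exponent, Chernoff information, large deviation principle.

\section{Introduction}

Suppose that $N$ sensors test a binary hypothesis while the links between them come and go at random. In consensus+innovations detection, also called running consensus~\cite{braca}, each sensor adds its newest log-likelihood ratio to its decision variable and then averages with the neighbors it can reach. Bajovi\'c, Jakoveti\'c, Moura, Xavier, and Sinopoli~\cite{source} bounded the error exponents of this detector from below, in terms of the log-moment generating function (LMGF) of the observations and a single connectivity parameter $|\log r|$. They deduced that all sensors match the centralized detector once $|\log r|$ exceeds a threshold. Their condition is sufficient, and their bound is the same at every sensor.

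This paper finds the exponents themselves and the exact location of the phase transition. The main object is the vector of weights that a sensor gives to the observations of a fixed age, which we call a \emph{profile}. As the age increases, the profile performs a Markov chain on the simplex. An error can occur because this chain lingers, at a computable cost, at profiles that concentrate the weight on a few sensors. The exponent is determined by these costs, by which profiles can be reached, and by the order in which they can be reached.

Theorem~\ref{thm-ldp} is a large deviation principle (LDP) for arbitrary i.i.d.\ stochastic matrices. Theorem~\ref{thm-balanced} makes its rate function finite dimensional for a class of networks containing those of~\cite{source}. Corollary~\ref{cor-main} gives the error exponents and the exact optimality conditions. Theorem~\ref{thm-heavy} evaluates the quantity bounded in the main theorem of~\cite{source} with no moment, symmetry, or connectivity assumption.

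\mypar{Brief review of the literature}
Gaussian observations were treated in~\cite{gauss}, and $r$ was computed in~\cite{rate}. For static directed networks, LDPs were proved in~\cite{directed} and, for social learning, in~\cite{lalitha}. For random directed networks with identical sensors, \cite{directed} places the rate between $I$ and $NI$, where $I$ is the rate function of one sensor.

The closest work is that of Bajovi\'c~\cite{inacc}, on identical sensors and symmetric matrices. There the rate function at sensor $i$ is bounded below by the convex envelope of $NI$ and $I+|\log r|$. It is bounded above by the convex envelopes of $NI$ and $|S|I$ plus the cost of isolating a component $S$ that contains $i$. The bounds meet in special cases, such as pendant nodes and regular networks. We close the gap for every network. Section~\ref{sec-examples} shows that the answer can lie strictly between these bounds, can depend on the numerical values of the weights, and can be non-convex.

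Several ideas are borrowed. Conditioning on the matrices comes from~\cite{source}, and isolating part of the network comes from~\cite{rate,inacc}. Our cost is the Donsker--Varadhan entropy~\cite{dv}. Restricting it to measures with ordered support is familiar for reducible Markov chains; see~\cite{daures1,daures2} and the references there. Those papers require a discrete state space or transition densities, and the profile chain generally has neither. We use instead that stochastic matrices do not expand distances. The passage to a mixture of LDPs follows~\cite{dz92}, and the effect of a few outlying weights, used in Section~\ref{sec-heavy}, was studied for deterministic weights in~\cite{mnp}.

\mypar{Paper outline}
Section~\ref{sec-problem} sets up the model. Section~\ref{sec-main} states and proves the main results, and Section~\ref{sec-examples} gives examples. Section~\ref{sec-heavy} removes the moment assumption. Section~\ref{sec-concl} concludes.

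\mypar{Notation}
Let $V=\{1,\dots,N\}$, let $\Delta$ be the simplex of probability \emph{row} vectors on $V$, and let $e_i$ be its $i$-th vertex. We write $u_S$ for the uniform vector on $S\subseteq V$, $u=u_V$, and $J$ for the matrix with all rows equal to $u$. For matrices, $\|\cdot\|$ is the maximal absolute row sum. Probability measures on $\Delta$ carry the Wasserstein-1 distance $\dW$ associated with $\|\cdot\|_1$; they form a compact space, with the weak topology. Relative entropy is $H(\cdot|\cdot)$, and ``lsc'' means lower semicontinuous.

\section{Problem formulation}\label{sec-problem}

\subsection{Observations and the centralized benchmark}

\begin{assumption}\label{as-obs}
Under $H_l$, $l=0,1$, the observations $Y_j(t)$, $j\in V$, $t\ge1$, are independent, and $Y_j(t)$ has law $\nu_{j,l}$. The laws $\nu_{j,0}$ and $\nu_{j,1}$ are distinct and mutually absolutely continuous. Both priors are positive.
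\end{assumption}

Let $L_j(t)=\log\frac{d\nu_{j,1}}{d\nu_{j,0}}(Y_j(t))$, let $L(t)$ be the column of the $L_j(t)$, and set
\[
\Lambda_{j,l}(\lambda)=\log\E[e^{\lambda L_j(1)}|H_l],\qquad \bar\gamma_l=\frac1N\sum_j\E[L_j(1)|H_l].
\]
Then $\Lambda_{j,1}(\lambda)=\Lambda_{j,0}(1+\lambda)$. The function $\sum_j\Lambda_{j,0}$ is strictly convex where finite and vanishes at $0$ and $1$. It therefore has a unique minimizer $\lb\in(0,1)$. By Chernoff's lemma~\cite[Cor.~3.4.6]{DZ}, the best Bayes error exponent of any detector is
\[
\Ct=-\sum_j\Lambda_{j,0}(\lb).
\]

Our two LDP theorems do not use the detection structure. In them, $L(t)$ may be an $N\times d$ matrix whose row $j$ is the innovation of sensor $j$, and the rows may be dependent. They need only the following.

\begin{assumption}\label{as-mgf}
The $L(t)$ are i.i.d., and $\E e^{s\|L(1)\|}<\infty$ for all $s>0$.
\end{assumption}

In detection, this says that each $\Lambda_{j,0}$ is finite on $\R$, as assumed in~\cite{source}.

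\subsection{Distributed detector and network model}

The vector of decision variables evolves as
\begin{equation}\label{eq-alg}
x(k)=W(k)\Big(\frac{k-1}{k}\,x(k-1)+\frac1k\,L(k)\Big),\qquad x(0)=0.
\end{equation}
Sensor $i$ decides $H_1$ if $x_i(k)\ge\gamma$. Put
\[
\alpha_i(k,\gamma)=\Pb(x_i(k)\ge\gamma|H_0),\qquad \beta_i(k,\gamma)=\Pb(x_i(k)<\gamma|H_1),
\]
and let $P_{\mathrm e,i}(k,\gamma)$ be their average under the priors. We call sensor $i$ \emph{asymptotically optimal} if $-\frac1k\log P_{\mathrm e,i}(k,0)\to\Ct$.

\begin{assumption}\label{as-net}
The $W(k)$ are i.i.d.\ row-stochastic matrices, independent of the innovations. Their law is $\mu$, with support $\mathcal W$.
\end{assumption}

The link $\{j,j'\}$ is \emph{active} in $W$ if $W_{jj'}+W_{j'j}>0$. The explicit formulas use one more assumption.

\begin{assumption}\label{as-bal}
(a) Almost surely (a.s.), $W(k)$ is doubly stochastic with positive diagonal. (b) The links that are active with positive probability form a connected graph on $V$.
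\end{assumption}

Part (a) is weaker than the assumption of~\cite{source}, which asks for symmetry and a uniform lower bound on the positive entries. In that setting, part (b) means $|\log r|>0$.

\subsection{Profiles and their cost}

Fix a sensor $i$. Unrolling~\eqref{eq-alg} and reversing time shows that $x_i(k)$ has the same law as
\[
X_k=\frac1k\sum_{t=1}^k p_tL(t),\qquad p_t=e_iW(1)\cdots W(t).
\]
We call points of $\Delta$ profiles, and set $\rho_k=\frac1k\sum_{t=1}^k\delta_{p_t}$. For a profile $p$, a probability measure $\rho$ on $\Delta$, and $\lambda,z\in\R^d$, define
\[
F(p,\lambda)=\log\E e^{pL(1)\lambda},\qquad F(\rho,\lambda)=\int F(p,\lambda)\,\rho(dp),\qquad F^*(\rho,z)=\sup_\lambda\{\lambda^\top z-F(\rho,\lambda)\}.
\]
In detection, $F$ under $H_l$ is $F_l(p,\lambda)=\sum_j\Lambda_{j,l}(\lambda p_j)$.

\mypar{Reachability}
Let $\mathcal M$ be the closure of the set of finite products of matrices from $\mathcal W$, the empty product included. Write $p\succeq q$ if $q=pM$ for some $M\in\mathcal M$. The profiles reachable by sensor $i$ form the set
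\[
\mathcal R_i=\{e_iWM:\ W\in\mathcal W,\ M\in\mathcal M\}.
\]
A \emph{chain} is a subset of $\mathcal R_i$ in which any two points are comparable under $\succeq$. Let $\mathcal A_i$ be the set of probability measures whose support is a chain.

\mypar{Cost}
Let $\Sigma(\rho)$ be the set of laws $\sigma$ of a pair $(p,W)\in\Delta\times\mathcal W$ under which both $p$ and $pW$ have law $\rho$. With $\inf\emptyset=\infty$, define
\[
D(\rho)=\inf_{\sigma\in\Sigma(\rho)}H(\sigma|\rho\otimes\mu),\qquad c(p)=-\log\Pb\big(pW(1)=p\big).
\]

\begin{lemma}\label{lem-basic}
Under Assumption~\ref{as-net}, $\succeq$ is reflexive, transitive, and closed. The sets $\mathcal R_i$ and $\mathcal A_i$ are compact, and $\rho_k\in\mathcal A_i$ a.s. The function $D$ is lsc, and the infimum defining it is attained when finite.
\end{lemma}
\begin{proof}
The set $\mathcal M$ is compact and closed under products. This gives the claims on $\succeq$ and $\mathcal R_i$. If $\rho^n\to\rho$, each point of $\supp\rho$ is the limit of a sequence whose $n$-th term is in $\supp\rho^n$. Hence $\mathcal A_i$ is closed. Also $p_s\succeq p_t$ for $s\le t$, so $\rho_k\in\mathcal A_i$. Finally, $\{(\rho,\sigma):\sigma\in\Sigma(\rho)\}$ is compact and $H$ is jointly lsc.
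\end{proof}

\begin{lemma}\label{lem-bal}
Let Assumptions~\ref{as-net} and~\ref{as-bal}(a) hold.
\begin{enumerate}
\item[(a)] $e^{-c(p)}$ is the probability that no link $\{j,j'\}$ with $p_j\ne p_{j'}$ is active. In particular, $c$ is lsc and $c(u)=0$.
\item[(b)] $D(\rho)=\int c\,d\rho$.
\item[(c)] Let $\mu(B)>0$, and let $S$ be a component of the graph of links that are active with positive probability given $B$. Then $u_S\in\mathcal R_j$ for $j\in S$, and $p\succeq u_S$ for every $p$ supported on $S$. In particular, under Assumption~\ref{as-bal}(b), $u\in\mathcal R_i$ and $p\succeq u$ for all $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For doubly stochastic $W$,
\[
\|p\|_2^2-\|pW\|_2^2=\sum_{j,j'}W_{jj'}\big(p_j-(pW)_{j'}\big)^2\ge0.
\]
If the diagonal is positive, three statements are therefore equivalent: $\|pW\|_2=\|p\|_2$; $pW=p$; and $p_j=p_{j'}$ on every active link. This proves (a); $c$ is lsc because unequal coordinates stay unequal near $p$.

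Let $\sigma\in\Sigma(\rho)$ have finite entropy. Under $\sigma$ we have $\|pW\|_2\le\|p\|_2$ a.s., and the two sides have the same law. So they are equal, and $pW=p$ a.s. The conditional law of $W$ given $p$ thus lives on a set of $\mu$-measure $e^{-c(p)}$, which gives $H(\sigma|\rho\otimes\mu)\ge\int c\,d\rho$. If this integral is finite, the density $e^{c(p)}1_{\{pW=p\}}$ attains it. This proves (b).

For (c), choose finitely many matrices in $B\cap\mathcal W$, doubly stochastic with positive diagonal, whose active links together are exactly those of the graph. Their product $A$ leaves $S$ invariant. Its restriction to $S$ is doubly stochastic with a connected graph, hence irreducible, and has positive diagonal. So $pA^n\to u_S$ for every $p$ supported on $S$.
\end{proof}

We write $c(S)=c(u_S)$, so that $e^{-c(S)}$ is the probability that no link between $S$ and its complement is active. In the setting of~\cite{source}, the main theorem of~\cite{rate} says that $|\log r|=\min_{\emptyset\ne S\subsetneq V}c(S)$.

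\section{Main results: Rate function and error exponents at each sensor}\label{sec-main}

\subsection{Statement of main results}

A sequence $Z_k$ satisfies the LDP with good rate function $I$ if $I$ has compact level sets and, for all closed $K$ and open $O$,
\[
\limsup_k\frac1k\log\Pb(Z_k\in K)\le-\inf_KI,\qquad \liminf_k\frac1k\log\Pb(Z_k\in O)\ge-\inf_OI.
\]

\begin{theorem}\label{thm-ldp}
Let Assumptions~\ref{as-mgf} and~\ref{as-net} hold. At every sensor $i$, $x_i(k)$ satisfies the LDP with the good rate function
\[
I_i(z)=\min_{\rho\in\mathcal A_i}\{D(\rho)+F^*(\rho,z)\}.
\]
\end{theorem}

\begin{theorem}\label{thm-balanced}
If Assumption~\ref{as-bal}(a) also holds, then
\begin{equation}\label{eq-finite}
I_i(z)=\min_{\substack{p^0,\dots,p^d\in\mathcal R_i\\ p^0\succeq\dots\succeq p^d}}\ \sup_{\lambda\in\R^d}\Big\{\lambda^\top z-\max_{0\le m\le d}\big(F(p^m,\lambda)-c(p^m)\big)\Big\}.
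\end{equation}
\end{theorem}

For detection, define the \emph{threshold of a profile} by
\[
\Theta(p)=\Ct+\max\Big\{\sum_j\Lambda_{j,0}(N\lb p_j),\ \sum_j\Lambda_{j,0}\big(1-N(1-\lb)p_j\big)\Big\}.
\]
The two sums are $F_0(p,N\lb)$ and $F_1(p,-N(1-\lb))$. The function $\Theta$ is convex, and $\Theta(u)=0$.

\begin{corollary}\label{cor-main}
Let Assumptions~\ref{as-obs}--\ref{as-bal} hold.
\begin{enumerate}
\item[(a)] For $\gamma\in(\bar\gamma_0,\bar\gamma_1)$, the quantities $-\frac1k\log\alpha_i(k,\gamma)$ and $-\frac1k\log\beta_i(k,\gamma)$ converge to $E_{i,0}(\gamma)$ and $E_{i,1}(\gamma)$, where
\begin{equation}\label{eq-E}
E_{i,l}(\gamma)=\min_{\substack{p,q\in\mathcal R_i\\ p\succeq q}}\ \sup_{(-1)^l\lambda\ge0}\Big\{\lambda\gamma-\max\big(F_l(p,\lambda)-c(p),\,F_l(q,\lambda)-c(q)\big)\Big\}.
\end{equation}
The Bayes error exponent is $\min_lE_{i,l}(\gamma)$. It is smaller than $\Ct$ if $\gamma\ne0$.
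\item[(b)] Sensor $i$ is asymptotically optimal if and only if $c(p)\ge\Theta(p)$ for all $p\in\mathcal R_i$.
\item[(c)] All sensors are asymptotically optimal if and only if
\begin{equation}\label{eq-cut}
c(S)\ge\Theta(u_S)\qquad\text{for all }\ \emptyset\ne S\subsetneq V.
\end{equation}
\end{enumerate}
\end{corollary}

\mypar{Remark}
The bounds of~\cite{source} follow from~\eqref{eq-E} by using $c(p)\ge|\log r|$ and $F_l(p,\lambda)\le\max_j\Lambda_{j,l}(\lambda)$ for $p\ne u$. Their optimality condition is $\min_Sc(S)\ge\max_j\Theta(e_j)$, which compares the weakest cut with the largest threshold. Condition~\eqref{eq-cut} compares each cut with its own threshold. It involves only the random graphs, and not the weights placed on them.

\subsection{Proofs of the main results}

We first estimate the law of $\rho_k$. The next two lemmas use only Assumption~\ref{as-net}.

\begin{lemma}\label{lem-upper}
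If $a<D(\rho)$, then $\rho$ has a neighborhood $U$ with $\limsup_k\frac1k\log\Pb(\rho_k\in U)\le-a$.
\end{lemma}
\begin{proof}
Let $p_0=e_i$ and $\sigma_k=\frac1k\sum_{t=1}^k\delta_{(p_{t-1},W(t))}$. For continuous $f$ on $\Delta\times\mathcal W$, put
\[
\tilde f(p)=\log\int e^{f(p,W)}\mu(dW),\qquad O_f=\Big\{\sigma:\int(f-\tilde f)\,d\sigma>a\Big\}.
\]
Successive conditioning gives $\E\exp\big(k\int(f-\tilde f)\,d\sigma_k\big)=1$. Hence $\Pb(\sigma_k\in O_f)\le e^{-ka}$.

Let $\sigma\in\Sigma(\rho)$. By the variational formula for entropy~\cite[Lemma~6.2.13]{DZ} and Jensen's inequality,
\[
a<H(\sigma|\rho\otimes\mu)=\sup_f\Big\{\int f\,d\sigma-\log\int e^{\tilde f}d\rho\Big\}\le\sup_f\int(f-\tilde f)\,d\sigma.
\]
So finitely many of the open sets $O_f$ cover the compact set $\Sigma(\rho)$. Let $O$ be their union.

Under $\sigma_k$, the law of $pW$ is $\rho_k$, and the law of $p$ is within $2/k$ of $\rho_k$. Thus, along any realizations with $k\to\infty$ and $\rho_k\to\rho$, all limit points of $\sigma_k$ lie in $\Sigma(\rho)$. By compactness, there is a neighborhood $U$ such that $\rho_k\in U$ implies $\sigma_k\in O$ for large $k$. A union bound finishes the proof.
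\end{proof}

The next lemma is the main step. The extra point $y$ is needed only in Section~\ref{sec-heavy}; until then, take any $y\in\supp\rho$.

\begin{lemma}\label{lem-lower}
Let $\supp\rho\cup\{y\}$ be a chain. For every $\delta>0$,
\[
\liminf_k\frac1k\log\Pb\Big(\dW(\rho_k,\rho)<\delta,\ \min_{1\le t\le k}\|p_t-y\|_1<\delta\Big)\ge-D(\rho).
\]
\end{lemma}
\begin{proof}
We may assume $D(\rho)<\infty$. We split $\rho$ into pieces, each of which can be produced by a trajectory that is able to return to its start, and then run the pieces in the order given by $\succeq$.

\mypar{Loops}
Let $q\in\supp\rho$, let $\tau$ be a probability measure on $\Delta$, and let $h\in\R$. Let $G_n(\epsilon)$ be the set of words $(W_1,\dots,W_n)\in\mathcal W^n$ for which the points $q_t=qW_1\cdots W_t$ satisfy
\[
\dW\Big(\frac1n\sum_{t=1}^n\delta_{q_t},\,\tau\Big)<\epsilon\qquad\text{and}\qquad q_n\succeq q.
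\]
Call $(q,\tau,h)$ a \emph{loop} if, for every $\epsilon>0$, $\mu^n(G_n(\epsilon))\ge e^{-n(h+2\epsilon)}$ for all large $n$.

Let $\sigma$ attain $D(\rho)$, and let $g$ be its density with respect to $\rho\otimes\mu$. After a change on a $\rho$-null set, $g(q,\cdot)$ is a probability density for every $q$. Define a process by drawing $q_0$ from $\rho$, then $W_t$ from $g(q_{t-1},W)\mu(dW)$, and setting $q_t=q_{t-1}W_t$. The sequence $(q_{t-1},W_t)$ is stationary with marginal $\sigma$, and $\log g\in L^1(\sigma)$. By Birkhoff's theorem, a.s.,
\[
\frac1n\sum_{t=1}^n\delta_{q_t}\to\tau,\qquad \frac1n\sum_{t=1}^n\log g(q_{t-1},W_t)\to h,
\]
where $\tau$ and $h$ are random, $\E\tau=\rho$, and $\E h=D(\rho)$. By Poincar\'e recurrence, $q_0$ is a.s.\ a limit point of $(q_t)$. Since $q_n\succeq q_t$ for $t\ge n$ and $\succeq$ is closed, a.s.\ $q_n\succeq q_0$ for all $n$.

Almost surely, $(\tau,h)$ lies in the support of its conditional law given $q_0$. Fix such a typical value $(q,\tau,h)$, and fix $\epsilon>0$. Given $q_0=q$, the following event then has probability bounded away from zero for large $n$: the first $n$ matrices form a word in $G_n(\epsilon)$, and their density with respect to $\mu^n$ is at most $e^{n(h+\epsilon)}$. Therefore $(q_0,\tau,h)$ is a.s.\ a loop.

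Fix $\eta>0$. The strong law of large numbers, applied to independent copies of this triple, gives loops $(q^a,\tau^a,h^a)$, $a=1,\dots,m$, with
\begin{equation}\label{eq-loops}
\dW\Big(\frac1m\sum_a\tau^a,\,\rho\Big)<\frac\delta2,\qquad \frac1m\sum_ah^a<D(\rho)+\eta.
\end{equation}
The points $y,q^1,\dots,q^m$ lie in a chain, so we can list them as $y^1\succeq\dots\succeq y^{m+1}$. Fix $\epsilon>0$ with $(m+3)\epsilon<\delta/2$.

\mypar{Connections}
The compact set $\mathcal M$ has a finite $\epsilon/2$-net made of finite products. Each of these products is approximated within $\epsilon/2$, with positive probability, by the random product of the same length. So there are $\ell$ and $\kappa>0$ such that, for all $M\in\mathcal M$,
\[
\Pb\big(\|W(1)\cdots W(t)-M\|<\epsilon\ \text{ for some }0\le t\le\ell\big)\ge\kappa.
\]
Stochastic matrices do not increase $\ell_1$ distances. Hence, if the current profile is within $\theta$ of a point $x\succeq x'$, then with conditional probability at least $\kappa$ it comes within $\theta+\epsilon$ of $x'$ in at most $\ell$ steps.

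\mypar{Concatenation}
Let $n=\lfloor k/m\rfloor-2\ell-1$. Write $y^1=e_iWM$ with $W\in\mathcal W$ and $M\in\mathcal M$. Require first that $\|W(1)-W\|<\epsilon$; this has some probability $\kappa_0>0$.

We then run stages $s=1,\dots,m+1$. At the start of stage $s$, the profile is within $s\epsilon$ of a point $x\succeq y^s$. Wait until it is first within $(s+1)\epsilon$ of $y^s$, and require this to take at most $\ell$ steps. If $y^s$ is the entry $y$ of the list, the stage ends. If it is the entry $q^a$, require also that the next $n$ matrices form a word in the set $G_n(\epsilon)$ of loop $a$. During these $n$ steps, the profile stays within $(s+1)\epsilon$ of the trajectory started at $q^a$. That trajectory ends at a point $x\succeq q^a=y^s$. In both cases, the condition for starting the next stage holds.

Each requirement begins at a stopping time. So, for large $k$, all of them hold with probability at least
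\[
\kappa_0\,\kappa^{m+1}\exp\Big(-n\sum_a(h^a+2\epsilon)\Big).
\]
On this event, the stages end by time $k$, and the profile comes within $\delta$ of $y$. All but a bounded number of the first $k$ steps belong to the $m$ words. Consequently
\[
\dW\Big(\rho_k,\frac1m\sum_a\tau^a\Big)\le(m+3)\epsilon+O(1/k).
\]
By~\eqref{eq-loops}, the $\liminf$ in the lemma is at least $-D(\rho)-\eta-2\epsilon$. Let $\epsilon\to0$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ldp}]
By Assumption~\ref{as-mgf}, $F$ and $\nabla_\lambda F$ are continuous in $(p,\lambda)$. Hence $D(\rho)+F^*(\rho,z)$ is jointly lsc. Since $\mathcal A_i$ is compact, the minimum is attained and $I_i$ is lsc. The bound $I_i(z)\ge\|z\|_2-\max_{p,\,\|\lambda\|_2\le1}F(p,\lambda)$ shows that its level sets are compact.

Let $\Pb_W$ and $\E_W$ refer to conditioning on the matrices. Then $\frac1k\log\E_We^{kX_k\lambda}=F(\rho_k,\lambda)$. Along any realizations with $k\to\infty$ and $\rho_k\to\rho$, this converges to $F(\rho,\lambda)$, which is finite and differentiable on $\R^d$. Under these conditions, the G\"artner--Ellis theorem~\cite[Thm.~2.3.6]{DZ} gives the LDP with rate function $F^*(\rho,\cdot)$. Arguing by contradiction along such a sequence, we obtain the following uniform version. Let $K$ be closed with $a<\inf_KF^*(\rho,\cdot)$, and let $O$ be open with $a'>\inf_OF^*(\rho,\cdot)$. For all large $k$, whenever $\rho_k$ lies in a suitable fixed neighborhood of $\rho$,
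\begin{equation}\label{eq-quenched}
\Pb_W(X_k\in K)\le e^{-ka},\qquad \Pb_W(X_k\in O)\ge e^{-ka'}.
\end{equation}

The second inequality and Lemma~\ref{lem-lower} give
\[
\liminf_k\frac1k\log\Pb(X_k\in O)\ge-D(\rho)-\inf_OF^*(\rho,\cdot)\qquad\text{for all }\rho\in\mathcal A_i.
\]
This is the lower bound.

For the upper bound, let $a<\inf_KI_i$. For each $\rho\in\mathcal A_i$, write $a=a_1+a_2$ with $a_1<D(\rho)$ and $a_2<\inf_KF^*(\rho,\cdot)$. Lemma~\ref{lem-upper} and~\eqref{eq-quenched} give a neighborhood $U$ of $\rho$ with
\[
\limsup_k\frac1k\log\Pb(X_k\in K,\ \rho_k\in U)\le-a.
\]
Finitely many such neighborhoods cover $\mathcal A_i$, and $\rho_k\in\mathcal A_i$ a.s. The upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-balanced}]
Fix $z$ and put $\phi(p,\lambda)=\lambda^\top z-F(p,\lambda)+c(p)$. This function is lsc in $p$, and it is concave and continuous in $\lambda$ when $c(p)<\infty$. In particular, the minimum in~\eqref{eq-finite} is attained. By Lemma~\ref{lem-bal}(b),
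\[
D(\rho)+F^*(\rho,z)=\sup_\lambda\int\phi(p,\lambda)\,\rho(dp).
\]

Take $p^0\succeq\dots\succeq p^d$ in $\mathcal R_i$ and discard the points with $c=\infty$. If none remains, the supremum in~\eqref{eq-finite} is infinite. Otherwise, the minimax theorem, applied to the compact simplex of measures $\rho$ on the remaining points, gives
\[
\sup_\lambda\min_m\phi(p^m,\lambda)=\min_\rho\sup_\lambda\int\phi(p,\lambda)\,\rho(dp)\ge I_i(z).
\]

Conversely, let $a>I_i(z)$ and let $\rho$ attain $I_i(z)$. For every $\lambda$, some $p\in\supp\rho$ has $\phi(p,\lambda)<a$. So, for each $R$, the compact convex sets
\[
\{\lambda:\ \|\lambda\|_2\le R,\ \phi(p,\lambda)\ge a\},\qquad p\in\supp\rho,
\]
have empty intersection. By Helly's theorem, some $d+1$ of them already have empty intersection. Let $R\to\infty$ along a sequence for which the corresponding $d+1$ points converge. By lower semicontinuity, the limits $p^0,\dots,p^d\in\supp\rho$ satisfy $\min_m\phi(p^m,\lambda)\le a$ for all $\lambda$. They lie in a chain, so they can be put in order. Thus the right side of~\eqref{eq-finite} is at most $a$.
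\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
(a) Work under $H_0$; the case of $H_1$ is symmetric. Since $\partial_\lambda F_0(u,N)=\bar\gamma_1$, we have $F_0^*(\delta_u,\bar\gamma_1)<\infty$. If $\rho\in\mathcal A_i$, Lemma~\ref{lem-bal} shows that $(1-\theta)\rho+\theta\delta_u$ belongs to $\mathcal A_i$ and has cost $(1-\theta)D(\rho)$, for $0<\theta<1$. Therefore
\[
I_i\big((1-\theta)z+\theta\bar\gamma_1\big)\le(1-\theta)I_i(z)+\theta F_0^*(\delta_u,\bar\gamma_1).
\]
Letting $\theta\to0$ gives $\inf_{z>\gamma}I_i=\inf_{z\ge\gamma}I_i$ for $\gamma<\bar\gamma_1$. By the LDP, $-\frac1k\log\alpha_i$ converges to this value.

For a finite convex function $\psi$ on $\R$ with conjugate $\psi^*$, Fenchel duality gives $\inf_{z\ge\gamma}\psi^*(z)=\sup_{\lambda\ge0}\{\lambda\gamma-\psi(\lambda)\}$. Applied to~\eqref{eq-finite} with $d=1$, this yields~\eqref{eq-E}. The choice $p=q=u$ gives $E_{i,0}(\gamma)<\Ct$ for $\gamma<0$ and $E_{i,1}(\gamma)<\Ct$ for $\gamma>0$.

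(b) Suppose $c\ge\Theta$ on $\mathcal R_i$. Taking $\lambda=N\lb$ for $l=0$ and $\lambda=-N(1-\lb)$ for $l=1$ in~\eqref{eq-E} gives $E_{i,l}(0)\ge\Ct$. No detector does better.

Suppose instead that $c(p)-F_0(p,N\lb)<\Ct$ for some $p\in\mathcal R_i$, and consider the pair $p\succeq u$. The continuous function
\[
\lambda\mapsto\min\{c(p)-F_0(p,\lambda),\,-F_0(u,\lambda)\}
\]
tends to $-\infty$ as $\lambda\to\infty$. It is everywhere below $\Ct$, because $-F_0(u,\cdot)$ reaches $\Ct$ only at $N\lb$. So $E_{i,0}(0)<\Ct$. A violation by the second sum in $\Theta$ gives $E_{i,1}(0)<\Ct$ in the same way.

(c) Assume~\eqref{eq-cut}, which is trivial for $S=V$. A profile $p$ is a convex combination of the vectors $u_S$, where $S$ runs over its level sets. Each such $S$ has $c(S)\le c(p)$ by Lemma~\ref{lem-bal}(a). Hence $\Theta(p)\le\max_S\Theta(u_S)\le c(p)$, and (b) applies at every sensor.

Conversely, let all sensors be optimal, and let $c(S)<\infty$. Apply Lemma~\ref{lem-bal}(c) to the event $B$ that no link between $S$ and its complement is active. It splits $S$ into components $S_a$ with $c(S_a)\le c(S)$ and $u_{S_a}\in\mathcal R_j$ for $j\in S_a$. By convexity and (b),
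\[
\Theta(u_S)\le\max_a\Theta(u_{S_a})\le\max_ac(S_a)\le c(S).\qedhere
\]
\end{proof}

\section{Examples}\label{sec-examples}

In this section the sensors are identical, and each detects a constant signal in Gaussian noise. With $C=\Ct/N$, we have $\Lambda_{j,0}(\lambda)=-4C\lambda(1-\lambda)$ and $\lb=1/2$. Therefore
\[
F_0(p,\lambda)=-4C\lambda+4C\lambda^2\|p\|_2^2,\qquad \Theta(p)=\Ct\big(N\|p\|_2^2-1\big).
\]

\subsection{The exact phase transition for the whole network}

Condition~\eqref{eq-cut} becomes
\[
\min_{\emptyset\ne S\subsetneq V}\frac{|S|\,c(S)}{N-|S|}\ge\Ct,
\]
whereas the sufficient condition of~\cite{source} is $\min_Sc(S)\ge(N-1)\Ct$.

For instance, join two complete graphs on $n=N/2\ge2$ vertices by one bridge, and let each link fail independently with probability $f$. Then $c(S)$ is $|\log f|$ times the number of links leaving $S$. If $s=|S|<n$, this number is at least $s(n-s)\ge n-1$. If $s\ge n$, then $s/(N-s)\ge1$. So the minimum is attained at a single vertex off the bridge, and all sensors are optimal exactly when
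\[
|\log f|\ge\frac{N-1}{n-1}\,\Ct.
\]
The condition of~\cite{source} asks for $n-1$ times as much. The bridge, which determines $r$, does not determine the transition.

\subsection{One unreliable sensor}

Let $N\ge3$ and fix a sensor $v\ne i$. Let $p^{(a)}$ have mass $a$ at $v$ and be constant elsewhere. Then
\[
\Theta(p^{(a)})=\Ct\,\frac{(Na-1)^2}{N-1}.
\]

\mypar{Impact of distance}
Let $G$ be a connected graph that stays connected when $v$ is removed. Links fail independently, with probabilities in $(0,1)$, and each component of the working links averages exactly. Suppose that each link not incident to $v$ fails with probability at most $e^{-(N-1)\Ct}$. Since $\Theta\le(N-1)\Ct$, only the profiles $p^{(a)}$ can violate Corollary~\ref{cor-main}(b). Their cost is $c(\{v\})$ for $a\ne1/N$.

Let $h$ be the distance from $i$ to $v$. Gollin et al.~\cite[Cor.~1.2]{tea} proved that, starting from unit mass at $i$, successive averaging over connected sets never puts more than $1/(h+1)$ at $v$. The value $a=1/(h+1)$ is reached by averaging over a shortest path and then over $V\setminus\{v\}$. The value $a=0$ is reached by the second step alone. So sensor $i$ is optimal if and only if
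\[
c(\{v\})\ge\frac{\Ct}{N-1}\,\max\Big\{1,\Big(\frac N{h+1}-1\Big)^2\Big\}.
\]
Isolating the component $V\setminus\{v\}$, as in~\cite{inacc}, gives the necessary value $\Ct/(N-1)$. The sufficient value of~\cite{source} is $(N-1)\Ct$. For $1\le h<N/2-1$, the exact threshold lies strictly between them.

\mypar{Impact of the weights}
Now suppose that, with probability $r$, sensor $v$ is isolated and the others average exactly. Otherwise $W=(1-\epsilon)P+\epsilon J$, where $P$ is the permutation matrix exchanging $i$ and $v$, and $0<\epsilon\le1$. The random graph does not depend on $\epsilon$.

For $\epsilon=1$, we have $\mathcal R_i=\{p^{(0)},u\}$, so sensor $i$ is optimal exactly when $|\log r|\ge\Ct/(N-1)$. In general, $\mathcal R_i$ contains $p^{(a)}$ with $a=1-\epsilon+\epsilon/N$, so optimality requires $|\log r|\ge(1-\epsilon)^2(N-1)\Ct$. Thus the exponent of an individual sensor cannot be expressed through the random graphs alone.

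\subsection{A non-convex rate function}

Arrange six sensors in two rows of three, and let $C=\log4$. With probability $1/5$ every column averages exactly; otherwise every row does. Then $\mathcal R_i=\{p,q,u\}$, where $p$ is uniform on the column of $i$ and $q$ is uniform on its row. The profiles $p$ and $q$ are not comparable. The function $c-F_0$ at the three profiles is
\begin{align*}
g_p(\lambda)&=\log80-2C(\lambda-1)^2,\\
g_q(\lambda)&=\log80-\tfrac43C(\lambda-\tfrac32)^2,\\
g_u(\lambda)&=6C-\tfrac23C(\lambda-3)^2.
\end{align*}
Both $g_u(1)$ and $g_u(3/2)$ exceed $\log80$, so~\eqref{eq-E} gives $E_{i,0}(0)=\log80$.

On the other hand, the two events that all $k$ matrices are equal show that
\[
\E[e^{k\lambda x_i(k)}|H_0]\ge e^{-k\min\{g_p(\lambda),g_q(\lambda)\}}.
\]
The exponential Markov inequality can therefore give no exponent above $\max_\lambda\min\{g_p,g_q\}$, which is strictly less than $\log80$. If $I_i$ were convex, Varadhan's lemma and Fenchel duality would make that inequality exact. So $I_i$ is not convex. The order constraint in~\eqref{eq-E} cannot be dropped, and no evaluation of the LMGF of $x_i(k)$ can produce the true exponent by Markov's inequality.

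\section{Observations with infinite log-moment generating functions}\label{sec-heavy}

Assumption~\ref{as-mgf} excludes common problems, such as testing the variance of a Gaussian. We now drop it. We work under $H_0$, and write $F=F_0$ and $L_j=L_j(1)$. Put
\[
b_j=\sup\{\lambda:\Lambda_{j,0}(\lambda)<\infty\}\in[1,\infty],\qquad b(p)=\min_{j:\,p_j>0}\frac{b_j}{p_j}.
\]
The function $1/b$ is continuous on $\Delta$. For $\lambda\ge0$, $F(p,\lambda)$ is bounded below by $\sum_j\log\Pb(L_j\ge0)>-\infty$. We also use the elementary identity
\begin{equation}\label{eq-tail}
b_j=\liminf_{x\to\infty}-\frac1x\log\Pb(L_j\ge x).
\end{equation}

\begin{theorem}\label{thm-heavy}
Let Assumptions~\ref{as-obs} and~\ref{as-net} hold, and let $\gamma<\min_j\operatorname{ess\,sup}L_j$. Then
\begin{equation}\label{eq-heavy}
\liminf_k-\frac1k\log\alpha_i(k,\gamma)=\inf_{(\rho,y)}\{D(\rho)+T(\rho,y)\},\qquad T(\rho,y)=\sup_{0\le\lambda<b(y)}\{\lambda\gamma-F(\rho,\lambda)\},
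\end{equation}
where the infimum is over the pairs for which $\supp\rho\cup\{y\}$ is a chain. If the $\liminf$ in~\eqref{eq-tail} is a limit for each $j$, so is the one in~\eqref{eq-heavy}. The same holds for $\beta_i$ after exchanging the hypotheses and replacing $(L,\gamma)$ by $(-L,-\gamma)$.
\end{theorem}

The range of thresholds contains $0$ and, for identical sensors, all of $(\bar\gamma_0,\bar\gamma_1)$. Under Assumption~\ref{as-mgf}, $b\equiv\infty$ and the limit exists. So the theorem also gives the error exponents for directed networks. In general, $y$ is the profile that multiplies one exceptionally large observation.

\begin{proof}
\mypar{Upper bound on $\alpha_i$}
Let $y_k$ be the first minimizer of $b$ among $p_1,\dots,p_k$. Let $\mathcal B$ be the set of pairs in the theorem for which $b\ge b(y)$ on $\supp\rho$. Then $(\rho_k,y_k)\in\mathcal B$, and $\mathcal B$ is compact by the argument of Lemma~\ref{lem-basic}.

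Let $a$ be smaller than the infimum in~\eqref{eq-heavy}, and let $(\rho,y)\in\mathcal B$. Write $a=a_1+a_2$ with $a_1<D(\rho)$ and $a_2<T(\rho,y)$. Choose $0\le\lambda<\lambda'<b(y)$ with $\lambda\gamma-F(\rho,\lambda)>a_2$. The function $F(\cdot,\lambda)$ is continuous on the compact set $\{b\ge\lambda'\}$. If $(\rho_k,y_k)$ is close enough to $(\rho,y)$, then $\rho_k$ is supported in this set, and so
\[
\Pb_W(X_k\ge\gamma)\le e^{-k(\lambda\gamma-F(\rho_k,\lambda))}\le e^{-ka_2}.
\]
Lemma~\ref{lem-upper} and a finite cover of $\mathcal B$ give $\liminf_k-\frac1k\log\alpha_i\ge a$.

\mypar{Lower bound on $\alpha_i$}
Fix a pair $(\rho,y)$ as in the theorem, with $D(\rho)<\infty$. For large $R$, put $\gamma_R=\gamma+1/R$ and
\[
F_R(\lambda)=\int\sum_j\log\E\big[e^{\lambda p_jL_j};\,|L_j|\le R\big]\,\rho(dp).
\]
The smooth concave functions $\lambda\gamma_R-F_R(\lambda)$, $\lambda\ge0$, decrease to $\lambda\gamma-F(\rho,\lambda)$ as $R\to\infty$. By the hypothesis on $\gamma$, each tends to $-\infty$ as $\lambda\to\infty$. Their maxima $T_R$ over $0\le\lambda\le b(y)$ are therefore attained at points $\lambda_R$ of a fixed compact interval. By monotonicity and compactness, $T_R$ decreases to the supremum of the limit function over $0\le\lambda\le b(y)$. By concavity, that supremum is $T(\rho,y)$.

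Let $z=F_R'(\lambda_R)$, so that the conjugate of $F_R$ satisfies $F_R^*(z)=\lambda_Rz-F_R(\lambda_R)$. The optimality condition for $\lambda_R$ leaves two cases:
\begin{enumerate}
\item[(i)] $z\ge\gamma_R$ and $T_R=F_R^*(z)$;
\item[(ii)] $w=\gamma_R-z>0$, $\lambda_R=b(y)<\infty$, and $T_R=F_R^*(z)+b(y)w$.
\end{enumerate}

Fix $\eta>0$ and a small $\delta>0$. Condition on matrices in the event of Lemma~\ref{lem-lower}, and let $s\le k$ be the first time with $\|p_s-y\|_1<\delta$. Consider the conditionally independent events
\[
\mathcal E_1=\Big\{\frac1k\sum_{t\ne s}p_tL(t)>z-\frac1{2R}\Big\},\qquad \mathcal E_2=\Big\{\frac1k\,p_sL(s)\ge\gamma_R-z-\frac1{2R}\Big\}.
\]
Together they imply $X_k>\gamma$.

To bound $\mathcal E_1$, condition further on $|L_j(t)|\le R$ for all $j$ and all $t\ne s$. The innovations are then bounded, so~\eqref{eq-quenched} applies; omitting one term does not change the limiting LMGF. Multiplying by the probability of this conditioning gives
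\[
\Pb_W(\mathcal E_1)\ge e^{-k(F_R^*(z)+\eta)}
\]
for small $\delta$ and large $k$.

In case (i), $\Pb_W(\mathcal E_2)\to1$ uniformly. In case (ii), choose $j$ with $b(y)=b_j/y_j$, and take $\delta<y_j$. For large $k$, $\mathcal E_2$ contains the event
\[
\Big\{L_j(s)\ge\frac{kw}{y_j-\delta},\ \ L_{j'}(s)\ge-R\ \text{ for all }j'\ne j\Big\}.
\]
By~\eqref{eq-tail} and monotonicity of the tail, this event has probability at least $\exp\big(-k(b_jw/(y_j-\delta)+\eta)\big)$ along a deterministic infinite sequence of $k$. If~\eqref{eq-tail} is a limit, the bound holds for all large $k$.

Multiply these estimates by that of Lemma~\ref{lem-lower}, and let $\delta\to0$ and $\eta\to0$. We get
\[
\liminf_k-\frac1k\log\Pb(X_k>\gamma)\le D(\rho)+T_R,
\]
with $\limsup$ in place of $\liminf$ when~\eqref{eq-tail} is a limit. Now let $R\to\infty$. The two bounds cover both $X_k\ge\gamma$ and $X_k>\gamma$, so the claim on $\beta_i$ follows by symmetry.
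\end{proof}

Let $b'(p)$ be the analogue of $b(p)$ for $-L$ under $H_1$. Below, $\Theta$ may be infinite, and $\infty\ge\infty$ is allowed.

\begin{corollary}\label{cor-heavy}
Let Assumptions~\ref{as-obs}, \ref{as-net}, and~\ref{as-bal} hold. Sensor $i$ is asymptotically optimal if and only if every $p\in\mathcal R_i$ satisfies
\[
c(p)\ge\Theta(p),\qquad b(p)\ge N\lb,\qquad b'(p)\ge N(1-\lb).
\]
\end{corollary}
\begin{proof}
By symmetry and Chernoff's lemma, it suffices to show that~\eqref{eq-heavy} at $\gamma=0$ is at least $\Ct$ exactly when $c(p)\ge\Ct+F(p,N\lb)$ and $b(p)\ge N\lb$ on $\mathcal R_i$.

Assume these inequalities, and let $\lambda=\theta N\lb$ with $0<\theta<1$. If $c(p)<\infty$, convexity gives
\[
c(p)-F(p,\lambda)\ge\theta\big(c(p)-F(p,N\lb)\big)\ge\theta\Ct.
\]
Integrating and letting $\theta\to1$ shows that $D(\rho)+T(\rho,y)\ge\Ct$ for every pair.

If $b(p)<N\lb$, the pair $(\delta_u,p)$ has value less than $\Ct$. Suppose instead that $c(p)<\Ct+F(p,N\lb)$. Take $\rho=(1-\theta)\delta_u+\theta\delta_p$ and $y=u$. The value of this pair is at most the supremum over $\lambda\ge0$ of
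\[
-(1-\theta)F(u,\lambda)+\theta\big(c(p)-F(p,\lambda)\big).
\]
As $F(p,\cdot)$ is lsc, there is $\epsilon>0$ such that this expression is at most $\Ct-\theta\epsilon$ on a neighborhood of $N\lb$. Outside that neighborhood, $-F(u,\cdot)$ is bounded away from $\Ct$, and $c(p)-F(p,\cdot)$ is bounded above. So the supremum is less than $\Ct$ for small $\theta$.
\end{proof}

\mypar{Remark I}
Let the observations be exponential, with mean $1$ under $H_0$ and mean $2$ under $H_1$. Then $b_j=2$, $b'\equiv\infty$, and $\lb=2-1/\log2\approx0.557$. Take a ring of $N\ge3$ sensors with weights $1/3$ and no link failures. Here $c(p)=\infty$ for $p\ne u$, and $\min_{\mathcal R_i}b=6$. The sensors are thus asymptotically optimal exactly when $N\lb\le6$, that is, when $N\le10$. Under Assumption~\ref{as-mgf}, a ring of any size would be optimal.

\mypar{Remark II}
For identical sensors, double stochasticity and connectivity are necessary for optimality at any sensor. By Lemma~\ref{lem-upper} and compactness, some $\rho\in\mathcal A_i$ has $D(\rho)=0$. If $\rho\ne\delta_u$, strict convexity gives $F(\rho,\lambda)>F(u,\lambda)$ for every $\lambda>0$ with $F(u,\lambda)<\infty$. The maximum of $-F(\rho,\cdot)$ on $[0,\infty)$ is then below $\Ct$, and so is~\eqref{eq-heavy} at $\gamma=0$. Optimality therefore forces $D(\delta_u)=0$ and $u\in\mathcal R_i$. The first means that $uW=u$ a.s., and the second implies Assumption~\ref{as-bal}(b).

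\section{Conclusion}\label{sec-concl}

We determined the large deviations performance of consensus+innovations detection at each sensor of an i.i.d.\ random network. The exponent is obtained by optimizing over the ordered families of profiles that the sensor can reach. For doubly stochastic weights with positive diagonal and finite LMGFs, two profiles suffice, and the whole network is optimal exactly when each cut meets its own threshold. For general stochastic matrices the formula remains variational. We do not give an efficient algorithm for optimizing over $\mathcal R_i$, and we have not treated networks that are correlated in time.

\begin{thebibliography}{99}

\bibitem{braca} P.~Braca, S.~Marano, V.~Matta, and P.~Willett, ``Asymptotic optimality of running consensus in testing binary hypotheses,'' \emph{IEEE Trans. Signal Process.}, vol.~58, no.~2, pp.~814--825, 2010.

\bibitem{source} D.~Bajovi\'c, D.~Jakoveti\'c, J.~M.~F. Moura, J.~Xavier, and B.~Sinopoli, ``Large deviations performance of consensus+innovations distributed detection with non-Gaussian observations,'' arXiv:1111.4555, 2011.

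\bibitem{gauss} D.~Bajovi\'c, D.~Jakoveti\'c, J.~Xavier, B.~Sinopoli, and J.~M.~F. Moura, ``Distributed detection via Gaussian running consensus: Large deviations asymptotic analysis,'' \emph{IEEE Trans. Signal Process.}, vol.~59, no.~9, pp.~4381--4396, 2011.

\bibitem{rate} D.~Bajovi\'c, J.~Xavier, J.~M.~F. Moura, and B.~Sinopoli, ``Consensus and products of random stochastic matrices: Exact rate for convergence in probability,'' arXiv:1202.6389, 2012.

\bibitem{directed} D.~Bajovi\'c, J.~M.~F. Moura, J.~Xavier, and B.~Sinopoli, ``Distributed inference over directed networks: Performance limits and optimal design,'' arXiv:1504.07526, 2015.

\bibitem{lalitha} A.~Lalitha, T.~Javidi, and A.~Sarwate, ``Social learning and distributed hypothesis testing,'' arXiv:1410.4307, 2014.

\bibitem{inacc} D.~Bajovi\'c, ``Inaccuracy rates for distributed inference over random networks with applications to social learning,'' arXiv:2208.05236, 2022.

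\bibitem{dv} M.~D. Donsker and S.~R.~S. Varadhan, ``Asymptotic evaluation of certain Markov process expectations for large time, I,'' \emph{Comm. Pure Appl. Math.}, vol.~28, pp.~1--47, 1975.

\bibitem{daures1} L.~Daures, ``Large deviations for possibly reducible Markov chains on discrete state spaces,'' arXiv:2507.11166, 2025.

\bibitem{daures2} L.~Daures, ``Large deviations for non-irreducible Markov chains on Euclidean spaces,'' arXiv:2604.21663, 2026.

\bibitem{dz92} I.~H. Dinwoodie and S.~L. Zabell, ``Large deviations for exchangeable random vectors,'' \emph{Ann. Probab.}, vol.~20, pp.~1147--1166, 1992.

\bibitem{mnp} M.~Ma\"ida, J.~Najim, and S.~P\'ech\'e, ``Large deviations for weighted empirical mean with outliers,'' arXiv:math/0605491, 2006.

\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. New York: Springer, 1998.

\bibitem{tea} J.~P. Gollin, K.~Hendrey, H.~Huang, T.~Huynh, B.~Mohar, S.~Oum, N.~Yang, W.-H. Yu, and X.~Zhu, ``Sharing tea on a graph,'' arXiv:2405.15353, 2024.

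\end{thebibliography}
\end{document}
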